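\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amsthm, amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\widehat{\mathbb{C}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\sminus}{\smallsetminus}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Jac}{\operatorname{Jac}}

\title{Conformality at a point by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quasiconformal mapping, conformality at a point}
\subjclass[2010]{30C62}

\begin{document}

\begin{abstract}
We give an elementary proof of Shishikura's criterion for a quasiconformal mapping to be conformal at a point, including its error estimate, and of the Gutlyanski\u\i--Martio theorem. A pointwise inequality, obtained by completing a square, is integrated over an annulus; no elliptic functions, hyperbolic metrics or moduli of curve families are needed. The argument also yields the best constant in the error estimate and the best exponent for $C^{1+\alpha}$-conformality.
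\end{abstract}

\maketitle

\section*{Introduction}

A quasiconformal mapping whose complex dilatation vanishes near a point is holomorphic there. If the dilatation is only small near the point, in a suitable integral sense, the mapping still has a complex derivative at the point itself. This paper is about how to prove statements of this kind.

\begin{defn}
Let $f:\C\to\C$ be quasiconformal, with complex dilatation $\mu=\mu_f=f_{\bar z}/f_z$. It is called {\it conformal at} $0$ if $(f(z)-f(0))/z$ has a finite non-zero limit $f'(0)$ as $z\to0$. We write $dA$ for the area element, and $|w|_\calC=\min_{n\in\Z}|w+2\pi i n|$ for the distance to $0$ in the cylinder $\calC=\C/2\pi i\Z$.
\end{defn}

The classical result is the following.

\begin{thm}[Teichm\"uller \cite{T}, Wittich \cite{W}, Belinski\u\i\ \cite{B}, Lehto \cite{L}]\label{thm:TWB}
A quasiconformal mapping $f:\C\to\C$ with $\iint_{|z|<1}|\mu|\,|z|^{-2}dA<\infty$ is conformal at $0$.
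\end{thm}

It is contained in a theorem which takes cancellation into account.

\begin{thm}[Gutlyanski\u\i--Martio \cite{GM2}]\label{thm:GM}
A quasiconformal mapping $f:\C\to\C$ is conformal at $0$ provided that
\begin{equation}\label{eq:square}
\iint_{|z|<1}\frac{|\mu|^2}{1-|\mu|^2}\,\frac{dA}{|z|^2}<\infty
\end{equation}
and that
\[
P(r)=\frac1\pi\iint_{r<|z|<1}\frac{\mu}{1-|\mu|^2}\,\frac{dA}{z^2}
\]
has a finite limit as $r\searrow0$.
\end{thm}

The original proofs handle $|f(z)/z|$ and $\arg (f(z)/z)$ separately. Shishikura \cite{Sh} treated them together, and derived Theorem \ref{thm:GM} from a quantitative criterion. To state it, put
\[
J(\mu;\vphi)=2\left|\iint_\C\frac{\mu\,\vphi}{1-|\mu|^2}\,dA\right|
+2\iint_\C\frac{|\mu|^2|\vphi|}{1-|\mu|^2}\,dA
\qquad\text{for }\vphi\in L^1(\C),
\]
and, for distinct non-zero $z_1,z_2$,
\[
J(\mu;z_1,z_2)=J(\mu;\vphi_{z_1,z_2}),\qquad\text{where}\quad
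\vphi_{z_1,z_2}(z)=\frac{z_1}{z(z-z_1)(z-z_2)}.
\]
We shall also use the function $\vphi_{z_1,0}$ given by the same formula.

\begin{thm}[Shishikura {\cite[Theorem 8]{Sh}}]\label{thm:Sh}
Let $f:\C\to\C$ be $K$-quasiconformal, $f(0)=0$. Assume that, for some $0<\delta<1$,
\begin{equation}\label{eq:hyp}
J(\mu;z_1,z_2)\to0\quad\text{as } z_1,z_2\to0 \text{ with } 0<|z_2|\le\delta|z_1|.
\end{equation}
Then $f$ is conformal at $0$ and, with a constant $C=C(K)$, for all $z\ne0$,
\begin{equation}\label{eq:estimate}
\left|\log\frac{f(z)}z-\log f'(0)\right|_\calC\le C\liminf_{z_2\to0}J(\mu;z,z_2).
\end{equation}
\end{thm}

Our purpose is to simplify the proof of this theorem. In \cite{Sh}, $f$ is lifted to a torus by an elliptic function. Length-area estimates in all rational directions, a horodisk argument and the modular function then bound the hyperbolic displacement of a cross-ratio in $\C\sminus\{0,1\}$, and the behavior of the hyperbolic metric in a cusp converts this into \eqref{eq:estimate}. The passage to Theorem \ref{thm:GM} takes a further series of weighted H\"older estimates.

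We work directly with $g(w)=\log (f(e^w)/e^w)$. If $\nu$ is the dilatation of $f(e^w)$, then completing a square in the Beltrami equation gives
\begin{equation}\label{eq:pointwise}
\left|g_{\bar w}-\frac{\nu}{1-|\nu|^2}\right|\le\frac{|\nu|^2}{1-|\nu|^2}+\frac12\Jac g .
\end{equation}
The integral of $g_{\bar w}$ between two circles is the variation we are looking for, and the integral of $\Jac g$ is bounded above by comparing two areas (Theorem \ref{thm:area}). Theorem \ref{thm:GM} follows at once. The same inequality, applied after the substitution $z=4t/(1+t)^2$, gives Theorem \ref{thm:Sh} with $C=1/(2\pi)$ for every $K$ (Main Theorem \ref{thm:main}).

As a by-product we improve \cite[Theorem 3]{Sh}, where the next statement is obtained for $\alpha<\beta/(2+\beta)$.

\begin{thm}\label{thm:Hoelder}
Let $f:\C\to\C$ be quasiconformal, let $\beta>0$, and assume that
\[
I(r)=\iint_{|z|<r}\frac{|\mu|}{1-|\mu|^2}\,\frac{dA}{|z|^2}=O(r^\beta)\qquad(r\searrow0).
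\]
Then $f(z)=f(0)+f'(0)z+O(|z|^{1+\alpha})$ as $z\to0$, with $\alpha=\min(\beta/2,1)$. No larger exponent is possible.
\end{thm}

\begin{rem}
The quantity $J$, the use of Cauchy's criterion in $\calC$ and the idea of flattening the quadratic differential on a double cover are taken from \cite{Sh}, which follows \cite[Chap.~III.D]{A} on the last point. Our cover is a Koebe function, the degenerate form of the elliptic function used there. Comparing areas in logarithmic coordinates belongs to the classical method of Gr\"otzsch and Teichm\"uller, and integrating a Jacobian is the mechanism behind the usual $L^2$ theory of the Beltrami equation. Theorem \ref{thm:area} is a close relative of the modulus and rotation estimates of \cite{RW}, \cite{GM1}, \cite{GM2} and \cite{Br}. A disk containing stretching and rotation jointly appears, in terms of $K$ alone, in \cite[Theorem 3.1]{AIPS}. Lemma \ref{lem:osc} is a well-known rescaling argument; compare \cite{BGMR}.
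\end{rem}

Other work on the remainder term includes \cite{Sc}, \cite[Theorem 2.25]{McM} and \cite{Dy}.

\section{Conformality at $z=0$ and oscillation on circles}\label{sec:osc}

We use the following basic properties of quasiconformal mappings (see \cite[Chaps.~I--IV]{LV}).
\begin{itemize}
\item[(Q1)] They belong to $W^{1,2}_{\rm loc}$, are absolutely continuous on almost all horizontal and vertical lines, and satisfy $\iint_E\Jac f\,dA=\Area f(E)$ for Borel sets $E$, where $\Jac f=|f_z|^2-|f_{\bar z}|^2$. Quasiconformality of a homeomorphism is conformally invariant, and isolated points are removable for it.
\item[(Q2)] Every sequence of $K$-quasiconformal mappings $\C\to\C$ fixing $0$ and $1$ has a subsequence converging locally uniformly to a mapping of the same kind.
\end{itemize}
From now on $f:\C\to\C$ is quasiconformal, $f(0)=0$, and $k=\|\mu\|_\infty<1$.

\begin{defn}
The image under $f$ of a circle $|z|=r$ winds once around $0$, so $f(z)/z$ has a continuous logarithm $L=L_f$ on $\C\sminus\{0\}$. Its {\it oscillation} is
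\[
\omega(r)=\omega_f(r)=\max_{|z|=|z'|=r}|L(z)-L(z')|.
\]
\end{defn}

Conformality at $0$ means that $L(z)$ converges in $\calC$ as $z\to0$. Since $L$ is continuous and punctured disks are connected, this is the same as convergence in $\C$.

\begin{lem}\label{lem:osc}
Suppose that
\begin{equation}\label{eq:small}
\iint_{|z|<r}|\mu|^2\,dA=o(r^2)\qquad(r\searrow0).
\end{equation}
Then $\omega(r)\to0$ as $r\searrow0$.
\end{lem}

\begin{proof}
The mappings $f_r(z)=f(rz)/f(r)$ fix $0$ and $1$, and their dilatations $\mu(rz)$ tend to $0$ in $L^2_{\rm loc}$. Let $f_0$ be a locally uniform limit along a sequence $r\to0$. On any disk $B$, the integrals $\iint_B|\partial f_r|^2dA\le\Area f_r(B)/(1-k^2)$ are bounded along this sequence, so $\bar\partial f_r=\mu(rz)\,\partial f_r\to0$ in $L^1(B)$. By Weyl's lemma the homeomorphism $f_0$ is holomorphic, hence the identity. Thus (Q2) shows that $f_r(z)/z\to1$ uniformly on $|z|=1$. Its continuous logarithm $L(rz)-L(r)$ vanishes at $z=1$, and therefore tends to $0$ uniformly on this circle.
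\end{proof}

\section{Area inequality for the variation of $\log (f(z)/z)$}\label{sec:area}

Write $A(r,R)=\{z: r<|z|<R\}$. The following inequality needs no smallness assumption on $\mu$.

\begin{thm}\label{thm:area}
For $0<|z_2|\le|z_1|$,
\begin{multline*}
\left|L(z_1)-L(z_2)-\frac1\pi\iint_{A(|z_2|,|z_1|)}\frac{\mu}{1-|\mu|^2}\,\frac{dA}{z^2}\right|\\
\le\frac1\pi\iint_{A(|z_2|,|z_1|)}\frac{|\mu|^2}{1-|\mu|^2}\,\frac{dA}{|z|^2}
+2\omega(|z_1|)+2\omega(|z_2|).
\end{multline*}
\end{thm}

\begin{proof}
Let $z=e^w$, $w=u+iv\in\calC$, and put $g(w)=L(e^w)$, $F(w)=w+g(w)$. Since $e^{F(w)}=f(e^w)$, the map $F$ is a quasiconformal homeomorphism of $\calC$, and $F_{\bar w}=\nu F_w$ with $\nu(w)=\mu(z)\bar z/z$.

Set $s=1-|\nu|^2$ and $X=F_w-1/s$. Almost everywhere,
\[
g_{\bar w}-\frac\nu s=\nu X,\qquad
\Jac g=|F_w-1|^2-|\nu F_w|^2=s|X|^2-\frac{|\nu|^2}{s}.
\]
Hence \eqref{eq:pointwise} is just the inequality $2|\nu X|\le s|X|^2+|\nu|^2/s$.

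We integrate it over $Q=\{u_2<u<u_1\}\subset\calC$, where $u_j=\log|z_j|$. Let $m_j$ be the mean value of $g$ on the circle $u=u_j$, and put $\omega_j=\omega(|z_j|)$, so that $|g-m_j|\le\omega_j$ on that circle. With $\Delta=m_1-m_2$, integration along lines gives
\[
\iint_Q g_u\,dA=2\pi\Delta,\qquad\iint_Q g_v\,dA=0,\qquad\text{and so}\quad\iint_Q g_{\bar w}\,dA=\pi\Delta .
\]
As $\Jac F=1+\Re g_u+\Im g_v+\Jac g$, we also get
\[
\Area F(Q)=2\pi(u_1-u_2+\Re\Delta)+\iint_Q\Jac g\,dA .
\]
On the other hand $F(Q)$ is the region between the images of the two circles, so it is contained in the straight cylinder
\[
u_2+\Re m_2-\omega_2\le u\le u_1+\Re m_1+\omega_1 .
\]
Comparing areas, we find $\iint_Q\Jac g\,dA\le2\pi(\omega_1+\omega_2)$. Therefore \eqref{eq:pointwise} yields
\[
\left|\Delta-\frac1\pi\iint_Q\frac\nu s\,dA\right|\le\frac1\pi\iint_Q\frac{|\nu|^2}s\,dA+\omega_1+\omega_2 .
\]
It remains to note that $|L(z_1)-L(z_2)-\Delta|\le\omega_1+\omega_2$ and $dA(w)=dA(z)/|z|^2$.
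\end{proof}

\section{Main Theorem and Proof of Theorem \ref{thm:GM}}

We prove Shishikura's criterion in the following form.

\begin{thm}[Main Theorem]\label{thm:main}
If a quasiconformal mapping $f:\C\to\C$ with $f(0)=0$ satisfies \eqref{eq:hyp} for some $0<\delta<1$, then it is conformal at $0$, and \eqref{eq:estimate} holds for all $z\neq0$ with $C=1/(2\pi)$.
\end{thm}

The step from Theorem \ref{thm:area} to the integral $J$ is a change of variable.

\begin{lem}\label{lem:key}
Assume \eqref{eq:small}. For each fixed $z_1\ne0$,
\begin{equation}\label{eq:key}
|L(z_1)-L(z_2)|_\calC\le\frac1{2\pi}J(\mu;z_1,z_2)+o(1)\qquad(z_2\to0).
\end{equation}
\end{lem}

\begin{proof}
Replacing $f(z)$ by $f(z_1z)/f(z_1)$ and $(z_1,z_2)$ by $(1,z_2/z_1)$ preserves \eqref{eq:small} and both sides of \eqref{eq:key}. So let $z_1=f(z_1)=1$, and write $a=z_2$. The function
\[
p(t)=\frac{4t}{(1+t)^2}=1-\Bigl(\frac{1-t}{1+t}\Bigr)^2
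\]
is a double cover of the sphere $\CC$, branched over $1$ and $\infty$, with deck transformation $t\mapsto1/t$ and $p^{-1}(0)=\{0,\infty\}$. As $f$ fixes $1$, $\infty$ and $0$, it has two lifts, and one of them fixes $0$ and $\infty$. By (Q1) this lift is a quasiconformal mapping $h:\C\to\C$, and
\[
p\circ h=f\circ p,\qquad h(1/t)=1/h(t),\qquad h(1)=1,\qquad \mu_h=(\mu\circ p)\,\overline{p'}/p' .
\]
Choose $L_h(1)=0$. Then $L_h(1/t)=-L_h(t)$ and $\omega_h(1/r)=\omega_h(r)$. Since $p'(0)\ne0$, condition \eqref{eq:small} holds for $\mu_h$, so $\omega_h(r)\to0$ as $r\searrow 0$ by Lemma \ref{lem:osc}.

Write $a=p(\zeta)$ with $r=|\zeta|\to0$. Let $D=p(\{|t|\le r\})$, and let $\psi$ be equal to $\vphi_{1,0}$ outside $D$ and to $0$ on $D$. From $p'/p=(1-t)/(t(1+t))$ we get $(\vphi_{1,0}\circ p)\,(p')^2=-1/t^2$, and thus
\begin{equation}\label{eq:change}
\frac{\mu_h}{t^2}=-\bigl((\mu\,\vphi_{1,0})\circ p\bigr)\,|p'|^2,\qquad
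\frac1{|t|^2}=|\vphi_{1,0}\circ p|\,|p'|^2 .
\end{equation}
Moreover $p$ maps $A(r,1/r)$ onto $\CC\sminus D$ with degree two. Hence Theorem \ref{thm:area}, applied to $h$ and the points $1/\zeta$, $\zeta$, gives
\[
2|L_h(\zeta)|\le\frac1\pi J(\mu;\psi)+4\omega_h(r).
\]
Since $\frac{f(a)}a=\frac{h(\zeta)}{\zeta}\bigl(\frac{1+\zeta}{1+h(\zeta)}\bigr)^2$ and the last factor tends to $1$, it follows that
\begin{equation}\label{eq:truncated}
|L(1)-L(a)|_\calC\le\frac1{2\pi}J(\mu;\psi)+o(1).
\end{equation}

Finally we replace $\psi$ by $\vphi_{1,a}$. This changes $J$ by at most $4/(1-k^2)$ times $\iint|\mu|\,|\vphi_{1,a}-\psi|\,dA$, so it suffices to show that this integral tends to $0$. For small $a$ we have $\{|z|\le|a|/2\}\subset D\subset\{|z|\le2|a|\}$. Together with $\vphi_{1,a}-\vphi_{1,0}=(a/z)\vphi_{1,a}$, this gives
\[
|\vphi_{1,a}-\psi|\le\frac{3|a|}{|a|+|z|}\,|\vphi_{1,a}|
\]
both on and off $D$. The right side has integral $O(|a|)$ over $|z|\ge1/2$. On $|z|<1/2$ we use $|z-1|>1/2$ and substitute $z=at$, to obtain
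\[
\iint_\C|\mu|\,|\vphi_{1,a}-\psi|\,dA\le O(|a|)+6\iint_\C\frac{|\mu(at)|\,dA(t)}{(1+|t|)\,|t|\,|t-1|}.
\]
The weight in the last integral is integrable and independent of $a$, while $|\mu(at)|$ is bounded by $1$ and tends to $0$ locally in measure by \eqref{eq:small}. Dominated convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On $|z|<r$ we have $|\vphi_{r,\delta r}|\ge1/(4r^2)$. Hence $\iint_{|z|<r}|\mu|^2dA\le2r^2J(\mu;r,\delta r)$, and \eqref{eq:hyp} implies \eqref{eq:small}.

Given $\eps>0$, choose $r$ so that $J(\mu;z_1,z_2)<\eps$ whenever $|z_1|<r$ and $0<|z_2|\le\delta|z_1|$. For $0<|z|,|z'|<r$, compare $L(z)$ and $L(z')$ with the same value $L(z_2)$ by Lemma \ref{lem:key}, and let $z_2\to0$. This gives $|L(z)-L(z')|_\calC\le\eps/\pi$. Thus $L$ converges in $\calC$, and $f$ is conformal at $0$. Now \eqref{eq:estimate} is the lower limit of \eqref{eq:key} as $z_2\to0$.
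\end{proof}

The Gutlyanski\u\i--Martio theorem requires only \S\S\ref{sec:osc}--\ref{sec:area}.

\begin{proof}[Proof of Theorem \ref{thm:GM}]
We may assume $f(0)=0$. Condition \eqref{eq:square} implies \eqref{eq:small}. By \eqref{eq:square} and Lemma \ref{lem:osc}, the right side in Theorem \ref{thm:area} tends to $0$ with $z_1$, uniformly in $z_2$. This is Cauchy's criterion for the function $L(z)+P(|z|)$, which therefore converges as $z\to0$. So $L$ converges if and only if $P$ does.
\end{proof}

\begin{rem}
The last proof shows that, under \eqref{eq:square}, the convergence of $P$ is also necessary for conformality. Lemma \ref{lem:key} takes the place of the Key Inequality \cite[Lemma 9]{Sh}. That inequality has a constant depending on $K$, but it holds for all sufficiently small $|z_2/z_1|$, without \eqref{eq:small} and without an error term. We neither use nor reprove it.
\end{rem}

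\section{Estimate on the remainder term and examples}

\begin{proof}[Proof of Theorem \ref{thm:Hoelder}]
For the estimate we may assume $f(0)=0$ and $\beta\le2$. By Theorem \ref{thm:GM}, $f$ is conformal at $0$, and \eqref{eq:small} holds. Use $|\psi|\le|\vphi_{1,0}|$ in \eqref{eq:truncated}, let $a\to0$ and undo the normalization. With $\rho=|z_1|$, the result is
\[
|L(z_1)-\log f'(0)|_\calC\le\frac2\pi\iint_\C\frac{|\mu|}{1-|\mu|^2}\,\frac{\rho}{|z-z_1|}\,\frac{dA}{|z|^2}.
\]
Let $\eps=\rho^{\beta/2}<1/2$. The disk $|z-z_1|<\eps\rho$ contributes $O(\eps)$ to the integral, because $|z|>\rho/2$ there. The rest of the disk $|z|<2\rho$ contributes at most $I(2\rho)/\eps=O(\eps)$. For $|z|\ge2\rho$ we have
\[
\frac\rho{|z-z_1|}\le\frac{2\rho}{|z|}\le\frac{2\eps}{|z|^{\beta/2}},
\]
and $\iint_\C|\mu|\,|z|^{-2-\beta/2}dA$ is finite, as one sees by summing over dyadic annuli. So this region also contributes $O(\eps)$. Exponentiating, $f(z_1)=f'(0)z_1(1+O(\rho^{\beta/2}))$.

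For the optimality, let $\beta>0$ be arbitrary. Fix a quasiconformal mapping $\Phi$ of $\C$ which is the identity outside the unit disk and has $\Phi(0)\ne0$. For $n\ge1$ let $c_n=2^{-n}$ and $r_n=c_n^{1+\beta/2}/4$. Define $f(z)=c_n+r_n\Phi((z-c_n)/r_n)$ on the disjoint disks $|z-c_n|<r_n$, and $f(z)=z$ elsewhere. Then $f$ is quasiconformal, $I(r)=O(r^\beta)$, $f'(0)=1$ and $|f(c_n)-c_n|=|\Phi(0)|r_n$. This excludes $\alpha>\beta/2$. A quasiconformal mapping equal to $z+z^2$ near $0$ excludes $\alpha>1$.
\end{proof}

\begin{rem}
The constant $1/(2\pi)$ in Theorem \ref{thm:main} is best possible for each $K>1$. Let $h(t)=t|t|^{K-1}$ on $A(1/e,e)$, extended by $e^{1-K}t$ inside and by $e^{K-1}t$ outside. Since $h$ commutes with $t\mapsto1/t$ and fixes $0,\pm1$, it descends under $p$ to a $K$-quasiconformal mapping $f$ fixing $0,1,\infty$. This $f$ is holomorphic near $0$, so \eqref{eq:hyp} holds, and $f'(0)=e^{1-K}$. Thus the left side of \eqref{eq:estimate} equals $K-1$ at $z=1$. On the annulus $\mu_h=kt/\bar t$ with $k=(K-1)/(K+1)$, and $\mu_h=0$ elsewhere. So \eqref{eq:change} gives
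\[
\lim_{z_2\to0}J(\mu;1,z_2)=4\pi\,\frac{k+k^2}{1-k^2}=2\pi(K-1).
\]
\end{rem}

\end{document}
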